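\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\w}{\mathbf{w}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{A short proof of the nonamenable subforest theorem for quasi-pmp graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Terlov, and Tserunyan proved that a locally finite quasi-pmp graph with at least three nonvanishing ends per component has a relatively ergodic, nowhere amenable subforest whose trees have nonempty perfect spaces of nonvanishing ends.
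We give a short proof from first principles: we create bridges by local edge deletions, keep all of them, and take a relatively ergodic forest in the rest of the graph.
The original proof quotes two substantial results, Tserunyan's ergodic hyperfinite subgraph theorem and the nonamenability criterion of Tserunyan and Tucker-Drob.
We prove the first in about a page, and the required case of the second in less.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally countable Borel graph $G$ on a standard probability space $(X,\mu)$ is \defn{quasi-pmp} if the components meeting any given null set have null union.
The vertices of each component then carry relative weights, given by the Radon--Nikodym cocycle $\w$, and the probability measure preserving (\defn{pmp}) case is $\w\equiv1$.
An end $\xi$ of a component is \defn{nonvanishing} if $\limsup_{x\to\xi}\w(x)>0$.

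This article concerns the way such ends obstruct amenability.
We call $G$ \defn{hyperfinite} if, off a null set, its connectedness relation $\EE_G$ is the union of an increasing sequence of Borel equivalence relations with finite classes.
This is equivalent to being \defn{amenable} \cite{CFW}, and we take it as the definition.
The graph is \defn{nowhere amenable} if it is not amenable on any invariant Borel set of positive measure.
A Borel subgraph $F\subseteq G$ is \defn{ergodic relative to $G$} if each $F$-invariant Borel set differs from a $G$-invariant one by a null set.

\subsection{Overview of earlier work}

In the pmp setting, Adams \cite{Adams} showed that a forest is amenable precisely when almost all of its trees have at most two ends.
Building on work of Ghys \cite{Ghys}, Gaboriau \cite[IV.24]{Gab} found an ergodic nonamenable forest inside $\EE_G$ whenever $G$ is ergodic, pmp, and has at least three ends per component.
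Tserunyan and Tucker-Drob \cite{TTD} extended the first result to quasi-pmp forests by counting only nonvanishing ends.
The corresponding extension of the second is \cite[Theorem 1.5]{CTT}:

\begin{theorem}[Chen--Terlov--Tserunyan; 2022]\label{main}
Suppose that almost every component of a locally finite quasi-pmp Borel graph $G$ has at least three nonvanishing ends.
Then some Borel forest $F\subseteq G$ has the following properties.
\begin{enumerate}
\item[(a)] $F$ is ergodic relative to $G$.
\item[(b)] In almost every $F$-component, the nonvanishing ends form a nonempty perfect space, that is, one without isolated points.
\item[(c)] $F$ is nowhere amenable, and hence so is $G$.
\end{enumerate}
\end{theorem}

The proof in \cite{CTT}, the only one we know of, collapses a family of finite separating sets, runs a weighted cycle-cutting algorithm on the quotient graph, and lifts the resulting forest while tracking the induced maps of end spaces.
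For (c) it quotes \cite{TTD}, which rests on end selection and an analysis of the cocycle along back orbits of Borel functions.
For (a) it quotes the following result \cite[Theorem 1.3]{Tse}.

\begin{theorem}[Tucker-Drob for pmp graphs, Tserunyan in general]\label{erg}
Every locally finite quasi-pmp Borel graph $G$ contains a hyperfinite Borel forest that is ergodic relative to $G$.
\end{theorem}

Tucker-Drob's argument uses the indistinguishability of the trees in the wired uniform spanning forest \cite{HN}.
Tserunyan's occupies a paper of some forty pages, which develops asymptotic averages, packed and saturated prepartitions, and cocycle visibility.
Her theorem also covers locally countable graphs, as does our proof (Remark~\ref{ctbl}).

\subsection{The new proof}

We prove Theorem~\ref{main} without using any result of \cite{CTT,Tse,TTD}.
Call a vertex a \emph{tripod} if three bridges lead from it to nonvanishing parts of the graph.
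By local edge deletions we pass to $G'\subseteq G$ with the same components, each containing a tripod.
If $B$ is the set of bridges of $G'$, our forest is
\[
F=B\cup H,\qquad\text{where $H$ is any forest ergodic relative to $G'\setminus B$.}
\]
Relative ergodicity already forces the tripods of $G'$ to remain tripods of $F$, so neither a quotient nor a cycle-cutting algorithm is needed.
Tripods give (b) by one mass transport, and (c) by counting leaves in a finite tree.

The larger saving is in Theorem~\ref{erg}.
We grow forests with finite components, each time averaging test functions almost as well as any further extension could.
An invariant set of the limit forest can then hardly be mixed with its complement by extending a late stage.
But attaching light components to heavier neighbors produces a definite amount of mixing at an endpoint of each edge leaving the set.
So almost no edge leaves it.

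\begin{remark}[Sources of the ideas]
Averaging over increasing finite connected pieces is the strategy of \cite{MT,Tse}, and the nearly optimal choice of each stage is the energy argument familiar from regularity lemmas; see \cite{LSz}.
Its combination with Lemma~\ref{stars} appears to be new.
Creating trifurcations by a local change and then counting them goes back to Burton and Keane \cite{BK}.
Such a change is applied to percolation in \cite[Section 4]{CTT}, and maximal disjoint families of trifurcations are used in \cite[Section 3]{CTT}.
Proposition~\ref{perfect} is a version of \cite[Proposition 3.9]{LS}, with weighted analogues in \cite{CTT,TTD}.
Proposition~\ref{nonamen} is a case of the theorem of \cite{TTD}, with a different proof; working level by level in the weights is a known device in nonunimodular percolation, see \cite{TT}.
\end{remark}

\subsection*{Organization}
Section~\ref{s:prelim} fixes notation and standard facts.
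Section~\ref{s:erg} proves Theorem~\ref{erg}.
Section~\ref{s:tripods} constructs $F$ and proves (a), and Section~\ref{s:ends} proves (b) and (c).

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs}

We identify a graph with its set of edges, and subgraphs keep all the vertices.
We write $[x]_G$ for the component of $x$, and $[A]_G$ for the union of the components meeting $A$.
An edge \defn{leaves} $A$ if exactly one of its endpoints is in $A$, and $A$ is \defn{$G$-invariant} if no edge of $G$ leaves it.

A \defn{bridge} is an edge lying on no cycle.
For a bridge $xy$, the component of $y$ in $G\setminus\{xy\}$ is denoted by $G(x,y)$ and called a \defn{branch at $x$}.
Distinct branches at $x$ are disjoint.

\subsection{Weighted graphs and ends}

Consider a connected locally finite graph on a set $C$, with weights $\w:C\to(0,\infty)$, and put $\w(D):=\sum_{x\in D}\w(x)$.
A set $D\subseteq C$ is \defn{vanishing} if $\{x\in D:\w(x)\ge\eps\}$ is finite for all $\eps>0$, and \defn{nonvanishing} otherwise.
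Sets of finite weight are vanishing, and a nonempty vanishing set has a nonempty finite set of heaviest elements.

\begin{definition}
A \defn{tripod} is a vertex at which there are at least three nonvanishing branches.
\end{definition}

Recall that $C$ together with its ends is a compact metrizable space.
If only finitely many edges leave $D$, the closure of $D$ is clopen, and we say that $D$ \defn{contains} the ends in its closure.
The components of the sets $C\setminus K$, for finite connected $K$, give a neighborhood basis at each end.
In a tree, so do the branches.

\begin{observation}\label{compact}
A set $D$ left by only finitely many edges is nonvanishing if and only if it contains a nonvanishing end.
Indeed, a sequence of distinct points of $D$ of weight $\ge\eps$ has a subsequence converging to an end, and a sequence converging to an end in $D$ is eventually in $D$.
\end{observation}

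\subsection{Borel and quasi-pmp graphs}

Unless stated otherwise, $G$ is a locally finite quasi-pmp Borel graph on $(X,\mu)$.
We take $X\subseteq[0,1]$, so that nonempty finite sets have least elements.
Every null set lies in a $G$-invariant Borel null set, which we may discard.
The sets and functions below are Borel by the Lusin--Novikov theorem \cite[18.10]{Kec}, as their definitions quantify only over countable sets.

\begin{observation}[{\cite{KST}}]\label{color}
The vertex set of a locally finite Borel graph can be partitioned into countably many Borel independent sets.
To see this, embed it in $[0,1]$, enumerate the rational intervals, and color each vertex by the first interval containing it and none of its neighbors.
\end{observation}

The \defn{Radon--Nikodym cocycle} \cite[Section 8]{KM} is a positive Borel function $(x,y)\mapsto\w^y(x)$ on $\EE_G$ that satisfies $\w^z(x)=\w^z(y)\w^y(x)$ and the \defn{mass transport principle}
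\begin{equation}\label{mtp}
\int\sum_{y\in[x]_G}g(x,y)\,d\mu(x)=\int\sum_{x\in[y]_G}g(x,y)\,\w^y(x)\,d\mu(y)
\end{equation}
for Borel $g\ge0$.
Changing the basepoint $y$ within a component only rescales $\w^y$, so we omit it when the scale is irrelevant.

For a Borel equivalence relation $R\subseteq\EE_G$ with finite classes, put
\[
P_Rf(x):=\frac{1}{\w([x]_R)}\sum_{y\in[x]_R}f(y)\w(y).
\]
Taking $g(x,y)=1_R(x,y)f(y)\w(y)/\w([x]_R)$ in \eqref{mtp} gives $\int P_Rf\,d\mu=\int f\,d\mu$ for $f\ge0$.
Since $P_R$ commutes with multiplication by $R$-invariant functions, it is the conditional expectation given the $R$-invariant sets.
On $L^2(\mu)$, it is thus the orthogonal projection onto the $R$-invariant functions.
When $R=\EE_H$, we write $P_H$.

\section{Relatively ergodic subforests}\label{s:erg}

Let $\mathcal H$ be the set of Borel forests $H\subseteq G$ all of whose components are finite.

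\begin{lemma}\label{stars}
Let $H\in\mathcal H$ and let $A$ be an $H$-invariant Borel set.
Call an edge $xy\in G$ \defn{eligible} if $x\in A$, $y\notin A$, and $\w([y]_H)\le\w([x]_H)$.
There is $H'\in\mathcal H$ containing $H$ such that every eligible edge has an endpoint at which $|P_{H'}1_A-1_A|\ge1/3$.
\end{lemma}

\begin{proof}
Call $[x]_H$ the \emph{center} and $[y]_H$ the \emph{satellite} of the eligible edge $xy$.
Centers lie in $A$ and satellites lie outside it.
Each $H$-component meets finitely many eligible edges.
So Observation~\ref{color} partitions these edges into Borel sets $E_0,E_1,\dots$ such that no two edges of one $E_i$ share a center or a satellite.

Start from $H$.
In round $i$, add an edge of $E_i$, thereby \emph{attaching} its satellite to its center $Z$, exactly when
\begin{itemize}
\item its satellite is not yet attached to any center, and
\item the satellites already attached to $Z$ have total weight at most $\w(Z)$.
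\end{itemize}
Let $H'$ be the result of all rounds.
Each new component is a center $Z$ with finitely many satellites, each joined to it by one edge, so $H'\in\mathcal H$.
These satellites weigh at most $2\w(Z)$ in total, since the last one attached weighs at most $\w(Z)$.

Let $xy$ be eligible.
If $[y]_H$ was attached to some center, this bound gives $P_{H'}1_A(y)\ge1/3$, while $1_A(y)=0$.
If not, then $xy$ was refused because $[x]_H$ was already outweighed by its satellites.
In that case $P_{H'}1_A(x)\le1/2$, while $1_A(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
Fix a dense sequence $(f_k)_{k\ge1}$ in the closed unit ball of $L^2(\mu)$, and put
\[
\Phi(H):=\sum_{k\ge1}2^{-k}\|P_Hf_k\|_2^2\in[0,1]\qquad(H\in\mathcal H).
\]
Starting from $H_0=\varnothing$, choose $H_n\in\mathcal H$ containing $H_{n-1}$ so that $\Phi(H_n)$ is within $1/n$ of the infimum over all such choices.
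The union of the $H_n$ is a hyperfinite Borel forest.
Let $A$ be a Borel set invariant under it.

Suppose that $H_n\subseteq H_n'\in\mathcal H$ for each $n\ge1$.
Then $P_{H_n}-P_{H_n'}$ is an orthogonal projection, and by Pythagoras and the choice of $H_n$,
\[
\sum_{k\ge1}2^{-k}\|(P_{H_n}-P_{H_n'})f_k\|_2^2=\Phi(H_n)-\Phi(H_n')\le1/n.
\]
Since $P_{H_n}1_A=1_A$, we get $\|1_A-P_{H_n'}1_A\|_2\le\|1_A-f_k\|_2+\sqrt{2^k/n}$ for every $k$.
Hence
\begin{equation}\label{nomix}
\|1_A-P_{H_n'}1_A\|_2\to0.
\end{equation}

Now apply Lemma~\ref{stars} to $(H_n,A)$ and to $(H_n,X\setminus A)$, obtaining $H_n'$ and $H_n''$, and put
\[
U_n:=\{|P_{H_n'}1_A-1_A|\ge1/3\}\cup\{|P_{H_n''}1_A-1_A|\ge1/3\}.
\]
Every $G$-edge leaving $A$ is eligible in at least one of the two applications, so it has an endpoint in $U_n$.
By \eqref{nomix} for both sequences, $\mu(U_n)\to0$.
Choose a subsequence with $\sum_j\mu(U_{n_j})<\infty$.
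By Borel--Cantelli, the set $N$ of points lying in infinitely many $U_{n_j}$ is null.
Every $G$-edge leaving $A$ has an endpoint in $N$, so $A\setminus[N]_G$ is $G$-invariant, and it differs from $A$ by a null set.
\end{proof}

\begin{remark}\label{ctbl}
A locally countable Borel graph is a countable union of Borel matchings, by the Feldman--Moore theorem \cite[Theorem 1.3]{KM}.
Lemma~\ref{stars} holds for such a graph if eligibility is restricted to one of these matchings.
Running the last paragraph of the proof once for each matching extends Theorem~\ref{erg} to locally countable graphs.
\end{remark}

\section{Subforests with tripods}\label{s:tripods}

\subsection{For a connected graph}

\begin{lemma}\label{local}
Let $G$ be a connected locally finite weighted graph on a set $C$, with at least three nonvanishing ends.
There is a finite set $S\subseteq G$ such that $G\setminus S$ is connected and has a tripod.
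\end{lemma}

\begin{proof}
Take a finite connected $K\subseteq C$ separating three nonvanishing ends.
The components $D_1,D_2,D_3$ of $C\setminus K$ containing them are nonvanishing.
Form a finite tree $J$ from a spanning tree of $K$ and one edge from $K$ to each component of $C\setminus K$.
Let $S$ consist of all other edges meeting $K$.
Then $G\setminus S$ is the tree $J$ with each component of $C\setminus K$ hanging from its own leaf.
So it is connected, and all edges of $J$ are bridges of it.
The median in $J$ of the three leaves lying in $D_1,D_2,D_3$ is a tripod.
\end{proof}

\subsection{For Borel and quasi-pmp graphs}

Let $G$ be as in Theorem~\ref{main}.
Discarding a null set, we assume that every component has at least three nonvanishing ends.

\begin{lemma}\label{global}
There is a Borel graph $G'\subseteq G$ with the same components as $G$, each containing a tripod of $G'$.
\end{lemma}

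\begin{proof}
A \emph{patch} is a pair $(L,S)$, where $L\subseteq X$ is finite and $S$ is a set of $G$-edges inside $L$, such that $L$ induces a connected subgraph of $G\setminus S$ and contains a tripod of $G\setminus S$.
Every component contains a patch: take $S$ from Lemma~\ref{local} and a large enough $L$.
Say that two patches \emph{overlap} if their sets $L$ meet.
For each $n$, overlapping is a locally finite Borel graph on the patches with $|L|=n$.
So Observation~\ref{color} partitions all patches into a sequence of Borel families without overlaps.
Go through these families in order, selecting each patch that overlaps no previously selected one.
Every component then contains a selected patch.

Obtain $G'$ by deleting the sets $S$ of all selected patches.
Each selected $L$ stays connected, as the other patches delete no edge inside it.
Thus the endpoints of every deleted edge are still joined, and the components are unchanged.
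If $(L,S)$ is selected, then $G'$ is a subgraph of $G\setminus S$ with the same components.
So every bridge of $G\setminus S$ is a bridge of $G'$, with the same two branches.
In particular, the tripod in $L$ is a tripod of $G'$.
\end{proof}

\begin{proposition}\label{forest}
There is a Borel forest $F\subseteq G$, ergodic relative to $G$, such that almost every $F$-component contains a tripod of $F$.
\end{proposition}

\begin{proof}
Let $G'$ be as in Lemma~\ref{global}, let $B$ be its set of bridges, and put $G_0:=G'\setminus B$.
By Theorem~\ref{erg}, take a Borel forest $H\subseteq G_0$ ergodic relative to $G_0$, and put $F:=H\cup B$.
No cycle uses a bridge, so $F$ is a forest.
An $F$-invariant Borel set is left by no edge of $B$ and, off a null set, by no edge of $G_0$.
So $F$ is ergodic relative to $G'$, and hence to $G$.

We claim that, off a null set, \emph{every vanishing $H$-component is a whole $G_0$-component}.
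Let $s(x)$ be the least of the heaviest points of $[x]_H$ if this set is vanishing, and let $s(x):=-1$ otherwise.
The sets $\{s<q\}$, for $q\in\mathbb Q$, are Borel and $H$-invariant.
After discarding a null set, they are all $G_0$-invariant, so $s$ is constant on $G_0$-components.
If $[x]_H$ is vanishing and $y\in[x]_{G_0}$, then $s(x)=s(y)$ lies in both $[x]_H$ and $[y]_H$.
This proves the claim.

Let $xy\in B$, and suppose that the branch $D:=F(x,y)\subseteq G'(x,y)$ is vanishing.
Then $D$ is a union of vanishing $H$-components, so by the claim no edge of $G_0$ leaves it.
The only edge of $B$ that leaves it is $xy$.
Therefore $D=G'(x,y)$.
Thus $F(x,y)$ is nonvanishing whenever $G'(x,y)$ is, and every tripod of $G'$ is a tripod of $F$.

The union of the $F$-components containing a tripod therefore meets every $G$-component.
It is $F$-invariant, so it is conull by relative ergodicity.
\end{proof}

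\section{Ends and nonamenability}\label{s:ends}

In this section, $F$ is a locally finite quasi-pmp Borel forest on $(X,\mu)$ with a tripod in every component.

\subsection{The space of nonvanishing ends}

\begin{proposition}\label{perfect}
In almost every $F$-component, the space of nonvanishing ends is nonempty and perfect.
\end{proposition}

\begin{proof}
It is nonempty by Observation~\ref{compact}.
Let $p(x)$ be the least of the tripods nearest to $x$ in $F$.
Applying \eqref{mtp} to the indicator of $p(x)=y$ gives $\int\w^y(p^{-1}(y))\,d\mu(y)=1$.
So after discarding a null set, all fibers of $p$ have finite weight.
If a branch $F(x,y)$ contains no tripod, then every path from it to a tripod passes through $x$.
Hence $p$ is constant on this branch, which is therefore vanishing.

Now let $D=F(x,y)$ be any branch containing a given nonvanishing end $\xi$.
Then $D$ is nonvanishing, so it contains a tripod $t$.
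At least two nonvanishing branches at $t$ miss $x$, and thus lie in $D$.
By Observation~\ref{compact}, $D$ contains two distinct nonvanishing ends.
So $\xi$ is not isolated.
\end{proof}

\subsection{Nonamenability}

\begin{lemma}\label{count}
Let $M$ be a finite set of vertices of a tree, and let $k\ge1$.
At most $|M|/k$ vertices have three branches that each contain at least $k$ points of $M$.
\end{lemma}

\begin{proof}
Let $V$ be the set of such vertices, and assume it is nonempty.
Root the tree, and call a vertex \emph{rich} if it has at least $k$ descendants in $M$, counting itself as a descendant.
The rich vertices form a finite rooted tree in which each vertex of $V$ has at least two children.
That tree therefore has at least $|V|$ childless vertices.
Their sets of descendants in the original tree are disjoint, and each contains at least $k$ points of $M$.
\end{proof}

\begin{proposition}\label{nonamen}
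$F$ is nowhere amenable.
\end{proposition}

\begin{proof}
Suppose otherwise.
Restricting to an invariant set and normalizing $\mu$, we may assume that $\EE_F$ is the increasing union of Borel equivalence relations $R_n$ with finite classes.
For $\eps>0$, let $T$ be the set of vertices $t$ with three branches that each contain infinitely many points of weight $\ge\eps\w(t)$.
The set of tripods meets every component and so is not null.
We can thus fix $\eps$ with $\mu(T)>0$.

Fix $k\ge1$.
Let $T_n$ be the set of $t\in T$ with three branches that each contain at least $k$ points of $[t]_{R_n}$ of weight $\ge\eps\w(t)$.
The sets $T_n$ increase to $T$.
Consider an $R_n$-class $Q$, with weights taken relative to a fixed basepoint.
For each $\lambda>0$, Lemma~\ref{count} applied to $M=\{y\in Q:\w(y)\ge\eps\lambda\}$ gives
\[
\bigl|\{t\in T_n\cap Q:\w(t)\ge\lambda\}\bigr|\le\frac1k\,\bigl|\{y\in Q:\w(y)\ge\eps\lambda\}\bigr|.
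\]
Integrating over $\lambda\in(0,\infty)$ yields $\w(T_n\cap Q)\le\w(Q)/(k\eps)$.
Hence
\[
\mu(T_n)=\int P_{R_n}1_{T_n}\,d\mu\le\frac1{k\eps}.
\]
Letting $n\to\infty$ and then $k\to\infty$, we get $\mu(T)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The forest $F$ of Proposition~\ref{forest} satisfies (a).
After discarding a null set, Propositions~\ref{perfect} and~\ref{nonamen} give (b) and the nowhere amenability of $F$.
If $G$ were hyperfinite on an invariant set of positive measure, intersecting the witnessing relations with $\EE_F$ would show the same for $F$.
This proves (c).
\end{proof}

\begin{remark}
The forest of \cite[Section 3]{CTT} also has ends dense in those of $G$, and likewise for nonvanishing ends.
Almost everywhere, this follows from (b).
Indeed, let $A$ be an infinite (respectively, nonvanishing) subset of a $G$-component, left by finitely many edges.
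Either $A$ contains a whole $F$-component, or $F$ restricted to $A$ has finitely many components.
In both cases, some component of this restriction is infinite (respectively, nonvanishing).
It then contains an end (respectively, infinitely many nonvanishing ends) of its $F$-tree.
We do not address the separate measure-free and percolation results of \cite{CTT}.
\end{remark}

\end{document}
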